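\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{blackbox}[thm]{Blackbox}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{Hodge resolvents, wall friction, and Onsager's conjecture\\ with no extra hypothesis at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a weak solution of the Euler equations on a compact Riemannian manifold with boundary conserves energy if it lies in $L^3_tB^{1/3}_{3,c(\mathbb N)}$, or in the larger class of VMO type. Nothing is assumed about the pressure, traces, or decay near the boundary. More generally, the boundary absorbs no energy if the oscillation of the velocity near it is critically bounded and the normal velocity vanishes in the mean. Two examples show that neither condition can be dropped. On Lipschitz domains we prove conservation in $L^3_tB^{1/3}_{3,3}$, again with no further hypothesis.
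\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Onsager's conjecture}

Let $M$ be a compact, connected, oriented Riemannian manifold of dimension $n\ge2$, with smooth nonempty boundary and outward unit normal $\nu$. Let $I$ be a bounded open interval. We study the Euler equations
\[
\partial_tu+\Div(u\otimes u)+\nabla p=0,\qquad \Div u=0,\qquad \ip u\nu|_{\partial M}=0 .
\]
Let $\PP$ be the Leray projection. A \textbf{weak solution} is a field $u\in L^3(I\times M)$, with $\PP u=u$, such that
\[
\iint_{I\times M}\ip u{\partial_tX}+\ip u{\nabla_uX}=0
\]
for all smooth divergence-free $X$ compactly supported in $I\times\mathring M$. It \textbf{conserves energy} if $\|u(t)\|_{L^2}$ is a.e.\ constant. We measure its regularity by
\[
\osc_ru(x)=\Big(\fint_{B(x,r)}|u(y)-u(x)|^3\,dy\Big)^{1/3},\qquad
\omega(r;K)=\frac1r\iint_{I\times K}(\osc_ru)^3 .
\]

Without boundary, conservation above regularity $\frac13$ goes back to \cite{Ey,CET}. It was extended in \cite{CCFS} to $L^3_tB^{1/3}_{3,c(\mathbb N)}$, where $B^{1/3}_{3,c(\mathbb N)}$ is the closure of the smooth fields in $B^{1/3}_{3,\infty}$. Closed manifolds were treated in \cite{IO}. On the torus, the VMO-type condition $\liminf_{r\downarrow0}\omega(r;M)=0$ is enough \cite{FW}. Below $\frac13$ conservation fails \cite{Is}.

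With a boundary, all the results we know ask for more. Bardos and Titi \cite{BT} assume H\"older regularity above $\frac13$. The papers \cite{BTW,DN,NN,BGSTW} combine interior regularity with conditions on the velocity and the pressure near the wall. Robinson, Rodrigo and Skipper \cite{RRS} avoid the pressure for a flat wall, assuming continuity near it. De Rosa and Inversi \cite{DI} treat bounded, locally $BV$ solutions on Lipschitz domains, assuming a zero normal Lebesgue trace and a bound on the pressure near the wall.

The closest results are Huynh's, on manifolds. In \cite{H1} he proves conservation in $L^3_tB^{1/3}_{3,1}$, where traces exist, with no condition on the pressure. In \cite{H2} he reaches interior regularity of VMO type, at the price of a ``strip decay'' hypothesis: the mean of $|(\frac12|u|^2+p)u_\nu|$ over thin boundary strips must tend to zero. Here $u_\nu$ is the normal component. We show that the hypothesis used without boundary is sufficient by itself.

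\begin{thm}[Onsager's conjecture]\label{main}
A weak solution with $\liminf_{r\downarrow0}\omega(r;M)=0$ conserves energy. In particular this holds for every weak solution in $L^3_tB^{1/3}_{3,c(\mathbb N)}$, and so for every weak solution in $L^3_tB^{1/3}_{3,q}$ with $q<\infty$.
\end{thm}

For $q>1$ these fields need not have traces, and their means over boundary strips may be unbounded. Theorem~\ref{main} follows from a result that separates the wall from the interior. Let $\varrho=\operatorname{dist}(\cdot,\partial M)$ and $M_{<r}=\{\varrho<r\}$. For $\lambda\ge0$ put
\[
\mathcal B_\lambda(r)=\frac1r\iint_{I\times M}\Big(1+\frac\varrho r\Big)^{-\lambda}(\osc_ru)^3,\qquad
\mathcal N(r)=\frac1r\iint_{I\times M_{<r}}|u_\nu|^3 .
\]
Our \textbf{wall condition} is that, for some $\lambda\ge0$ and some sequence $r_j\downarrow0$,
\begin{equation}\label{W}
\sup_j\mathcal B_\lambda(r_j)<\infty\qquad\text{and}\qquad\mathcal N(r_j)\to0.\tag{W}
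\end{equation}
The first part holds for every $u\in L^3_tB^{1/3}_{3,\infty}$ and, with $\lambda=2$, for every bounded $u$. Given a pressure $p\in L^{3/2}(I\times M)$, define the \textbf{energy defect} \cite{DR} by
\[
D(\phi)=\iint_{I\times M}\tfrac12|u|^2\partial_t\phi+\big(\tfrac12|u|^2+p\big)\ip u{\nabla\phi},\qquad\phi\in C_c^\infty(I\times M).
\]
Here $\phi$ need not vanish on $\partial M$. Adding a function of time to $p$ does not change $D$.

\begin{thm}[No dissipation at the wall]\label{wall}
Let $u$ be a weak solution. If $\liminf_{r\downarrow0}\mathcal B_\lambda(r)=0$ for some $\lambda$, then \eqref{W} holds. If \eqref{W} holds, then:
\begin{enumerate}
\item[(a)] There is $p\in L^{3/2}(I\times M)$ such that $\iint\ip u{\partial_tX}+\ip u{\nabla_uX}+p\Div X=0$ for all smooth $X$ that are compactly supported in time and tangent to $\partial M$.
\item[(b)] If $D=0$ in $I\times\mathring M$, then $D=0$ up to the boundary. In particular $u$ conserves energy.
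\item[(c)] If $\liminf_{r\downarrow0}\omega(r;K)=0$ for each compact $K\subset\mathring M$, then $D=0$ in $I\times\mathring M$.
\end{enumerate}
\end{thm}

Part (a) says that the wall exerts no friction, so that $(u,p)$ is a Hodge weak solution in the language of \cite{H1}. Quan and Eyink \cite{QE} proved a statement of this kind when $u$ and $p$ are bounded near the wall and $u_\nu$ tends to zero uniformly. Both halves of \eqref{W} are needed.

\begin{thm}[Sharpness]\label{sharp}
On the flat channel $\mathbb T^{n-1}\times[-1,1]$ there are two weak solutions with bounded pressure, and with $D=0$ in the interior, that do not conserve energy. The first is bounded, so $\sup_r\mathcal B_2(r)<\infty$. The second satisfies $|u|^2\lesssim1+|\log\varrho|$ and $\mathcal N(r)\to0$.
\end{thm}

Our last result concerns rough walls. The definitions above carry over, with balls intersected with the domain.

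\begin{thm}[Lipschitz domains]\label{lip}
Let $G\subset\R^n$ be a bounded Lipschitz domain. A weak solution on $G$ conserves energy in each of the following cases:
\begin{enumerate}
\item[(a)] $u\in L^3_tB^{1/3}_{3,3}(G)$;
\item[(b)] $\liminf_{r\downarrow0}\omega(r;G)=0$ and $\sup_r\frac1r\iint_{I\times G_{<r}}|u|^3<\infty$.
\end{enumerate}
\end{thm}

\subsection{Modularity}

Section~\ref{sec:ons} proves Theorems \ref{main} and \ref{wall}. It uses four lemmas, which are stated at its start and proved in Section~\ref{sec:tools}. Sections \ref{sec:sharp} and \ref{sec:lip} prove Theorems \ref{sharp} and \ref{lip}, and do not use these lemmas.

\subsection{Motivation behind the approach}

The use of the Hodge Laplacian as a mollifier comes from \cite{IO}, and the absolute Neumann condition from \cite{H1}. The heat flow commutator in \cite{H1} produces boundary integrals, which are estimated by the trace theorem. We use the resolvent instead, and split $u=v+w$ with $v=(1-r^2\Delta)^{-1}u$. Then $w=r^2\delta dv$, and $dv$ has no normal part. The dangerous terms, those with an undifferentiated $v$, can therefore be integrated by parts with no boundary contribution. They combine into a derivative along $v$, whose integral is zero.

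Several ideas are borrowed. The interplay of this filter with the transport of vorticity is familiar from the Euler-$\alpha$ equations \cite{HMR}. Our identity for $\frac12|w|^2$ is a version, for the resolvent and with boundary, of \cite[Proposition 1.3]{DDII}. To rule out friction we test with Kato's boundary corrector \cite{Ka}. The resolvent is localized by conjugating with a weight, as in \cite{CT}. The harmonic correction in Section~\ref{sec:lip} is in the spirit of Wolf's local pressure \cite{Wo}.

\subsection{Blackboxes}

Besides standard facts on Sobolev and Besov spaces, the four theorems rely on the following results. The notation is explained in Section~\ref{sec:not}.

\begin{blackbox}[Hodge theory; \cite{Sc}, {\cite[Sections 6.3, 6.4, 7.2]{H1}}]\label{hodge}
Let $1<q<\infty$.
\begin{enumerate}
\item[(i)] $\PP$ is bounded on $L^q\X$ and $W^{1,q}\X$ and preserves smoothness. The space $\PP L^q\X$ consists of the fields orthogonal to all gradients of smooth functions. The solution operator $\Delta_N^{-1}$ of the scalar Neumann problem is bounded from mean-zero $L^q$ to $W^{2,q}$. For $X\in W^{1,q}\X_N$ we have $X=\PP X+\nabla\Delta_N^{-1}\Div X$.
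\item[(ii)] For small $r$ and $k=0,1$, the operator $1-r^2\Delta$ is a bijection from $W^{2,q}\Omega^k_{\hom N}$ to $L^q\Omega^k$. Its inverse $R$ is symmetric, is consistent across $q$, and obeys $\sum_{j\le2}r^j\|\nabla^jRf\|_q\lesssim\|f\|_q$ uniformly in $r$.
\end{enumerate}
\end{blackbox}

Part (ii) is the resolvent estimate for the generator of the analytic heat semigroup, combined with the description of its domain.

\begin{blackbox}[Convex integration; {\cite[Lemma 3.7]{CDK}}, after \cite{DS}]\label{ci}
Let $Q$ be a positive definite symmetric $2\times2$ matrix and $\mathcal O\subset\R\times\R^2$ an open set. There are a bounded vector field $W$ and a bounded symmetric traceless matrix field $E$, both zero outside $\mathcal O$, such that $\Div W=0$ and $\partial_tW+\Div E=0$ in $\R\times\R^2$, and $W\otimes W=Q+E$ a.e.\ in $\mathcal O$.
\end{blackbox}

This is the cited lemma with $\tilde v=0$, $C=\operatorname{tr}Q$ and $\tilde u=Q-\frac C2\mathrm{Id}$.

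\begin{blackbox}[\cite{FMM,Ge}]\label{fmm}
On a bounded Lipschitz domain in $\R^n$, $n\ge2$, the Leray projection is bounded on $L^3$.
\end{blackbox}

\subsection{For the specialists}

\begin{itemize}
\item For bounded solutions, \eqref{W} only asks that the strip means of $|u_\nu|$ tend to zero along a sequence. On smooth domains this removes the pressure hypothesis of \cite{DI}; see Corollary~\ref{bv}.
\item We do not claim that the strip decay hypothesis of \cite{H2} implies \eqref{W}, or conversely. The point of \eqref{W} is that it involves only the velocity and follows from critical regularity.
\item We do not settle the endpoint $L^3_tB^{1/3}_{3,\infty}$, which to our knowledge is open even on the torus (see \cite{Dr}). Theorem~\ref{sharp} shows that the wall condition is sharp, but we claim no Besov regularity for its solutions.
\item On Lipschitz domains we do not know whether $L^3_tB^{1/3}_{3,q}$ alone is enough when $3<q<\infty$.
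\end{itemize}

\section{Common notation}\label{sec:not}

\begin{itemize}
\item $\X$ and $\Omega^k$ denote smooth vector fields and $k$-forms. We identify $\X$ with $\Omega^1$. The symbols $d$, $\delta$, $\nabla$ are as usual, and $\Delta=-(d\delta+\delta d)$.
\item The subscript $N$ means $\iota_\nu\alpha=0$ on $\partial M$. The subscript $\hom N$ means $\iota_\nu\alpha=0$ and $\iota_\nu d\alpha=0$ on $\partial M$.
\item $\iip\cdot\cdot$ is the $L^2$ pairing, normalized so that $\iip{d\alpha}\beta=\iip\alpha{\delta\beta}$ when $\iota_\nu\beta=0$. An unmarked norm $\|\cdot\|$ is the $L^3(M)$ norm.
\item Near $\partial M$ we put $X_\nu=-\ip X{\nabla\varrho}$. We fix a smooth $\Psi$, equal to $1$ near $0$ and supported in $[0,1)$, and put $\psi_s=\Psi(\varrho/s)$.
\item We fix a smooth isometric embedding of bundles $TM\subset M\times\R^{n'}$, which gives a meaning to $u(y)-u(x)$. Charts or parallel transport would change $\|\osc_ru\|$ only by a constant factor and $O(r\|u\|)$.
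\item The scale $r$ is small. Implicit constants never depend on $r$ or on the parameter $\kappa$ below.
\end{itemize}

\section{Onsager's conjecture}\label{sec:ons}

\subsection{Summary of preliminaries}

A \textbf{weight} is a function $m=e^{-\theta}$, where $\theta\ge0$ is smooth, is locally constant near $\partial M$, and satisfies $r|\nabla\theta|+r^2|\nabla^2\theta|\le\gamma$. Here $\gamma=\gamma(M)>0$ is a small constant.

\begin{lem}[Localization]\label{loc}
For a weight $m$, $|k|\le2$ and $q\in\{\frac32,3\}$, we have $\sum_{j\le2}r^j\|m^k\nabla^jRf\|_q\lesssim\|m^kf\|_q$.
\end{lem}

\begin{lem}[Commutation]\label{comm}
Suppose $Z\in L^3\X$ and $g\in L^3$ satisfy $\iip Z{\nabla f}=-\iip gf$ for all $f\in C^\infty(M)$. Then $\Div RZ=Rg$.
\end{lem}

For $u\in\PP L^3\X$ we always write $v=Ru$ and $w=u-v$. By Lemma~\ref{comm}, $\Div v=0$. Hence $v,w\in\PP L^3\X$ and $w=r^2\delta dv$. We will often use that $\int\ip u{\nabla f}=0$ for $f\in W^{1,3/2}$, and likewise for $v$ and $w$.

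\begin{lem}[Approximation]\label{app}
For $u\in\PP L^3\X$ and a weight $m$,
\[
a:=\|mw\|+r\|m\nabla v\|+r^2\|m\nabla^2v\|+r\|u\|\ \lesssim\ \|m\osc_ru\|+r\|u\|.
\]
\end{lem}

Note that $\|v\|\lesssim\|u\|\le a/r$.

\begin{lem}[Transport]\label{tr}
If $v\in W^{1,3}\X_N$ is divergence-free, $\alpha\in W^{1,3}\Omega^2_N$ and $A\in W^{1,3}\X$, then
\[
\big|\iip{\delta\alpha}{\nabla_vA}+\iip{\nabla_v\alpha}{dA}\big|\lesssim\int_M|\alpha|\big(|\nabla v||\nabla A|+|v||A|\big).
\]
\end{lem}

Let $s=\kappa r$ with $0<\kappa\le1$. Integration along normal geodesics gives, for any tensor $f$ and any $X\in W^{1,3}\X_N$,
\begin{equation}\label{strip}
\|f\|_{L^q(M_{<s})}\lesssim\kappa^{1/q}\big(\|f\|_{L^q(M_{<r})}+r\|\nabla f\|_{L^q(M_{<r})}\big),\qquad
\|X_\nu\|_{L^3(M_{<s})}\lesssim s\|\nabla X\|_{L^3(M_{<s})}.
\end{equation}

The \textbf{wall weight} is given by $\theta=\gamma'\theta_1(\tilde\varrho/r)$. Here $\tilde\varrho$ is smooth, equals $\varrho$ near $\partial M$ and is positive inside. The function $\theta_1\ge0$ is smooth, vanishes on $[0,1]$ and is the identity on $[2,\infty)$. The constant $\gamma'$ is small. Then $m=1$ on $M_{<r}$, and $m^3\lesssim_\lambda(1+\varrho/r)^{-\lambda}$. Put $b=\|u_\nu\|_{L^3(M_{<r})}$. With this weight, \eqref{strip} gives
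\begin{equation}\label{thin}
\|\nabla v\|_{L^3(M_{<s})}+s^{-1}\|v_\nu\|_{L^3(M_{<s})}\lesssim\kappa^{1/3}a/r .
\end{equation}
Taking $\kappa=1$ and writing $u_\nu=w_\nu+v_\nu$, we get $b\lesssim a$. So for a weak solution Lemma~\ref{app} yields
\begin{equation}\label{ab}
\mathcal N(r)=\frac1r\int_Ib^3\lesssim\frac1r\int_Ia^3\lesssim\mathcal B_\lambda(r)+r^2\|u\|_{L^3(I\times M)}^3 .
\end{equation}
This proves the first assertion of Theorem~\ref{wall}.

\subsection{Justification of the Hodge formulation}

\begin{proof}[Proof of Theorem~\ref{wall}(a)]
Let $X\in\PP\X$ and $\eta\in C_c^\infty(I)$. We first show that
\[
\Lambda(X):=\int_I\eta'\iip uX+\eta\iip u{\nabla_uX}
\]
vanishes. The form $\star X$ is closed, and its pullback to $\partial M$ is zero. By the homotopy formula in the collar, it is the exterior derivative of $\int_0^\varrho\iota_{\partial_\varrho}{\star X}\,d\varrho'$. Hence near $\partial M$ we have $X=\delta(\varrho\beta)$ for a smooth $2$-form $\beta$. Put
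\[
\alpha=\psi_s\varrho\beta,\qquad\Gamma=\delta\alpha,\qquad s=\kappa r .
\]
The field $X-\Gamma$ is divergence-free and compactly supported in $\mathring M$, so $\Lambda(X)=\Lambda(\Gamma)$.

With $\Psi_1(\tau)=\tau\Psi(\tau)$ we have $\alpha=s\Psi_1(\varrho/s)\beta$ and $\Gamma=\Psi_1'(\varrho/s)B_1+s\Psi_1(\varrho/s)B_2$, for fixed smooth fields $B_1,B_2$. So $\alpha$ and $\Gamma$ are supported in $M_{<s}$, and for any vector $A$,
\[
|\alpha|\lesssim s,\qquad|\Gamma|\lesssim1,\qquad|\nabla_A\alpha|+s|\nabla_A\Gamma|\lesssim|A_\nu|+s|A| .
\]
Since $\iip v{\nabla_u\Gamma}=-\iip\Gamma{\nabla_uv}$,
\[
\iip u{\nabla_u\Gamma}=\iip w{\nabla_u\Gamma}-\iip\Gamma{\nabla_wv}-\iip{\delta\alpha}{\nabla_vv}.
\]
Use the wall weight, H\"older's inequality and $|M_{<s}|\lesssim s$. The first term is $O\big(s^{1/3}a(b/s+a/r)\big)$, and the second is $O(s^{1/3}a^2/r)$. By Lemma~\ref{tr} and \eqref{thin}, the third is bounded by a multiple of
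\[
\int_{M_{<s}}|v_\nu||\nabla v|+s\big(|\nabla v|^2+|v|^2\big)\lesssim s^{4/3}a^2/r^2 .
\]
Altogether,
\[
|\iip u{\nabla_u\Gamma}|\lesssim r^{-2/3}\big(\kappa^{1/3}a^2+\kappa^{-2/3}ab\big).
\]
Also $|\iip u\Gamma|\lesssim s^{2/3}\|u\|$. Take $r=r_j$ and integrate in time. By \eqref{ab} and \eqref{W}, letting $j\to\infty$ gives $|\Lambda(X)|\lesssim\kappa^{1/3}$. Since $\kappa$ is arbitrary, $\Lambda(X)=0$. By density this extends to $X\in\PP W^{1,3}\X$.

Now define the mean-zero function $p(t)$ by
\[
\int_Mpf=-\iip u{\nabla_u\nabla\Delta_N^{-1}f}\qquad\text{for all mean-zero }f\in L^3 .
\]
Then $\|p\|_{3/2}\lesssim\|u\|^2$. For $X\in W^{1,3}\X_N$ put
\[
F(X)=\iip u{\nabla_uX}+\int_Mp\Div X .
\]
By construction $F(\nabla\varphi)=0$ whenever $\varphi\in W^{2,3}$ and $\partial_\nu\varphi=0$. Blackbox~\ref{hodge}(i) therefore gives $F(X)=\iip u{\nabla_u\PP X}$. Since $\iip uX=\iip u{\PP X}$, we conclude that
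\begin{equation}\label{F}
\tfrac d{dt}\iip uX=F(X)\quad\text{in }\mathscr D'(I),\qquad\text{for all }X\in W^{1,3}\X_N .
\end{equation}
This proves (a), because products $\eta X$ span a dense set of test fields.
\end{proof}

\subsection{Filtering the nonlinear term}

Assume \eqref{W}, so that \eqref{F} holds. Fix $\zeta\in C^\infty(M)$ and put
\[
Z=\zeta w,\qquad g=\ip w{\nabla\zeta},\qquad Y_0=RZ,\qquad\varphi=r^2Rg,\qquad Y=Y_0-\nabla\varphi .
\]
Lemma~\ref{comm} gives $\Div Y_0=Rg$, so $r^2d\delta Y_0=-d\varphi$. It follows that $Y\in W^{1,3}\X_N$ and
\begin{equation}\label{Y}
\Div Y=g,\qquad dY=dY_0,\qquad Z-Y=r^2\delta dY_0 .
\end{equation}

\begin{lem}[Energy identity]\label{id}
Let $T=\iip Z{\nabla_uv}+\iip u{\nabla_uY}$. For $\eta\in C_c^\infty(I)$,
\[
D(\eta\zeta)=\frac12\iint\eta'\zeta|w|^2+\frac12\iint\eta|w|^2\ip u{\nabla\zeta}-\int_I\eta T .
\]
\end{lem}

\begin{proof}
Put $e=\ip uv-\frac12|v|^2=\frac12|u|^2-\frac12|w|^2$. Since $R$ is symmetric, the quadratic form $u\mapsto\int\zeta e$ has gradient $\zeta v+Y_0$. This field lies in $L^3(I;W^{1,3}\X_N)$, while $F\in L^{3/2}(I;(W^{1,3}\X_N)^*)$. Mollifying \eqref{F} in time and passing to the limit, we get
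\[
\frac d{dt}\int\zeta e=F(\zeta v)+F(Y_0)=F(\zeta v)+F(Y).
\]
Because $\int\zeta\ip v{\nabla_uv}=-\frac12\int|v|^2\ip u{\nabla\zeta}$, we have
\[
F(\zeta v)=\int e\ip u{\nabla\zeta}+\iip Z{\nabla_uv}+\int p\ip v{\nabla\zeta}.
\]
By \eqref{Y}, $F(Y)=\iip u{\nabla_uY}+\int p\ip w{\nabla\zeta}$. Thus $\frac d{dt}\int\zeta e=\int(e+p)\ip u{\nabla\zeta}+T$. Testing with $\eta$ gives the claim.
\end{proof}

\begin{lem}[Commutator estimate]\label{est}
Let $m$ be a weight equal to $1$ on $\supp\zeta$, and put
\[
\Theta=\|m^{-2}Y_0\|+r\|m^{-2}\nabla Y_0\|+r\|\ip u{\nabla\zeta}\|+r\|\ip v{\nabla\zeta}\|+r\|\zeta\nabla v\| .
\]
Then
\[
|D(\eta\zeta)|\lesssim_\eta\|\zeta\|_\infty\int_Ia^2+\frac1r\int_Ia^2\,\Theta .
\]
\end{lem}

\begin{proof}
The first two terms in Lemma~\ref{id} are bounded by H\"older's inequality. It remains to show that $|T|\lesssim a^2\Theta/r$.

From $\iip v{\nabla_uY}=-\iip Y{\nabla_uv}$ we get $T=\iip{Z-Y}{\nabla_uv}+\iip w{\nabla_uY}$. Split $\nabla_u=\nabla_w+\nabla_v$, and use \eqref{Y} and $w=r^2\delta dv$:
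\[
T=\iip{Z-Y}{\nabla_wv}+\iip w{\nabla_wY}+r^2\Big(\iip{\delta dY_0}{\nabla_vv}+\iip{\delta dv}{\nabla_vY}\Big).
\]
Both $dY_0$ and $dv$ lie in $W^{1,3}\Omega^2_N$. Apply Lemma~\ref{tr} with $(\alpha,A)=(dY_0,v)$ and with $(\alpha,A)=(dv,Y)$. Since $dY=dY_0$, the two main terms cancel:
\[
\iip{\nabla_vdY_0}{dv}+\iip{\nabla_vdv}{dY_0}=\int\nabla_v\ip{dY_0}{dv}=0 .
\]
Therefore
\begin{align*}
|T|&\lesssim\int|\zeta||w|^2|\nabla v|+|Y||\nabla v|\big(|w|+r^2|v|\big)+|\nabla Y|\big(|w|^2+r^2|\nabla v|^2+r^2|v|^2\big)\\
&\lesssim\frac{a^2}r\Big(r\|\zeta\nabla v\|+\|m^{-2}Y\|+r\|m^{-2}\nabla Y\|\Big).
\end{align*}
Finally, $m=1$ on $\supp g$, so Lemma~\ref{loc} gives $\|m^{-2}\nabla\varphi\|+r\|m^{-2}\nabla^2\varphi\|\lesssim r\|g\|\le\Theta$.
\end{proof}

\subsection{Proof of Onsager's conjecture}

The defect $D$ has order one, so it is enough to test it on products of a function of $t$ and a function of $x$.

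\begin{proof}[Proof of Theorem~\ref{wall}(c)]
Fix $\zeta\in C_c^\infty(\mathring M)$. Choose a smooth $\theta_0\ge0$ that vanishes on $\supp\zeta$ and equals $1$ outside a compact set $K\subset\mathring M$. For small $\gamma'$, the function $m=e^{-\gamma'\theta_0/r}$ is a weight. Lemma~\ref{loc} gives $\Theta\lesssim_\zeta a$. Lemma~\ref{app} gives
\[
\frac1r\int_Ia^3\lesssim\omega(r;K)+\big(r^{-1}e^{-3\gamma'/r}+r^2\big)\|u\|^3_{L^3(I\times M)} .
\]
The right side tends to zero along a sequence, so $D(\eta\zeta)=0$ by Lemma~\ref{est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wall}(b)]
Fix $\phi\in C^\infty(M)$ and let $\zeta=\phi\psi_s$, with $s=\kappa r$. Since $D=0$ in the interior, $D(\eta\phi)=D(\eta\zeta)$. We use the wall weight, and claim that
\begin{equation}\label{Theta}
\Theta\lesssim_\phi\kappa^{1/3}a+\kappa^{-1}b+r\|u\| .
\end{equation}
We have $|\ip A{\nabla\zeta}|\lesssim(|A|+|A_\nu|/s)\mathbf 1_{M_{<s}}$ for any vector $A$. Together with \eqref{thin}, this bounds the last three terms of $\Theta$.

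For the first two terms we use that $Z$ is supported in $M_{<s}$. For $H\in L^{3/2}\X$, by \eqref{strip} and Lemma~\ref{loc},
\[
|\iip{Y_0}H|=|\iip Z{RH}|\lesssim a\|RH\|_{L^{3/2}(M_{<s})}\lesssim\kappa^{2/3}a\|m^2H\|_{3/2}.
\]
So $f=m^{-2}Y_0$ satisfies $\|f\|\lesssim\kappa^{2/3}a$. Lemma~\ref{loc} also gives $r^2\|f\|_{W^{2,3}}\lesssim a$. By interpolation,
\[
r\|\nabla f\|\lesssim\kappa^{1/3}r^2\|f\|_{W^{2,3}}+\kappa^{-1/3}\|f\|\lesssim\kappa^{1/3}a .
\]
Since $r\|m^{-2}\nabla Y_0\|\lesssim r\|\nabla f\|+\|f\|$, this proves \eqref{Theta}.

Take $r=r_j$. By \eqref{ab} and \eqref{W}, $\int_Ia^3\lesssim r_j$. Lemma~\ref{est} now gives
\[
|D(\eta\phi)|\lesssim\kappa^{1/3}+\kappa^{-1}\mathcal N(r_j)^{1/3}+r_j^{2/3}.
\]
Let $j\to\infty$ and then $\kappa\to0$ to get $D(\eta\phi)=0$. The choice $\phi=1$ is conservation of energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\omega(r;M)=\mathcal B_0(r)$, condition \eqref{W} holds, and we apply (c) and then (b). For the Besov classes, recall that $r^{-1/3}\|\osc_rX\|\lesssim\|X\|_{B^{1/3}_{3,\infty}}$. The left side tends to zero for smooth $X$, hence for $X\in B^{1/3}_{3,c(\mathbb N)}$. Dominated convergence in time gives $\omega(r;M)\to0$.
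\end{proof}

\begin{cor}\label{bv}
Let $M\subset\R^n$ be a smooth bounded domain. Every weak solution in $L^\infty(I\times M)\cap L^1_tBV(M)$ conserves energy.
\end{cor}

\begin{proof}
The function $\mathcal B_2$ is bounded. The $BV$ trace of $u(t)$ is tangent to $\partial M$, so $r^{-1}\int_{M_{<r}}|u_\nu|\to0$ for a.e.\ $t$. Thus $\mathcal N(r)\to0$ by dominated convergence, and \eqref{W} holds. By \cite[Theorem 1.2]{DI} and \cite{DR}, a solution in $L^\infty\cap L^1_tBV$ with $p\in L^{3/2}$ has no interior defect. Apply Theorem~\ref{wall}(a) and (b).
\end{proof}

\section{Sharpness}\label{sec:sharp}

We build a flow in which a mean pressure gradient is balanced by wall friction. Seen from an accelerating frame, this flow has periodic pressure and growing energy.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $n=2$, $I=(0,1)$ and $\mathbb T=\R/\mathbb Z$. Higher dimensions follow by adding variables on which nothing depends. We work on the strip $\R\times(-1,1)$, where $\varrho=1-|x_2|$. Given numbers $\epsilon_k\in(0,1]$ for $k\ge1$, let $\epsilon=\epsilon_k$ on $\{2^{-k}<\varrho\le2^{1-k}\}$. Define
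\[
h=\frac{\lfloor x_1+x_2\rfloor-\lfloor x_1-x_2\rfloor}2,\qquad
P=\frac{\lfloor x_1+x_2\rfloor+\lfloor x_1-x_2\rfloor}2-\epsilon,\qquad
Q=\begin{pmatrix}2/\epsilon&-h\\-h&\epsilon\end{pmatrix}.
\]
Then $\Div Q+\nabla P=0$ as distributions. Since $|h|\le1$, the matrix $Q$ is positive definite. Both $Q$ and $P-x_1$ are $1$-periodic in $x_1$, and $P-x_1$ is bounded.

The lines $x_1\pm x_2\in\mathbb Z$ and $\varrho=2^{-k}$ cut the strip into a locally finite family of bounded cells, on each of which $Q$ and $P$ are constant. Apply Blackbox~\ref{ci} on $I\times O$ for each cell $O$, making the choices periodic in $x_1$. Let $W$ and $E$ be the sums of the resulting fields. On $I\times\R\times(-1,1)$ we have
\[
\partial_tW+\Div(W\otimes W)+\nabla P=0,\qquad|W|^2=\operatorname{tr}Q\le3/\epsilon .
\]
Each $W\mathbf 1_O$ is divergence-free in the whole plane. So $\Div(fW)=0$ for every $f$ that is constant on cells. In particular this holds for $f=P$ and for $f=|W|^2$, which is also independent of time. Testing $\Div(W\mathbf 1_O)=0$ with $x_1$ gives $\int_OW_1=0$. Testing the equation for $E$ with the field $x_2e_2$ gives $\iint_{I\times O}E_{22}=0$. Hence $\iint_{I\times O}W_2^2=\epsilon|O|$, and
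\begin{equation}\label{W2}
\iint_{I\times O}|W_2|^3\le\sqrt{3\epsilon}\,|O| .
\end{equation}

Now put $\xi=x-\frac12t^2e_1$ and
\[
u(t,x)=W(t,\xi)+te_1,\qquad p(t,x)=P(\xi)-\xi_1 .
\]
Both are periodic in $x_1$, and $p$ is bounded. For the two choices of $\epsilon_k$ below, $u\in L^3$. The cellwise construction gives $\PP u=u$.

In the variables $(t,\xi)$, the operator $f\mapsto\partial_tf+\Div(fu)$ becomes $f\mapsto\partial_tf+\Div(fW)$. Applied to $u$, it gives $-\nabla P+e_1=-\nabla p$. So $u$ is a weak solution. Applied to $\frac12|u|^2=\frac12|W|^2+tW_1+\frac12t^2$, it gives
\[
W_1-t\partial_1P+t=-\Div(pu).
\]
So $D=0$ in the interior. However,
\[
\frac12\int_M|u(t)|^2=\frac12\int_M\operatorname{tr}Q+t^2
\]
is not constant. The choice $\epsilon_k=1$ gives a bounded solution. The choice $\epsilon_k=1/k$ gives $|u|^2\lesssim1+|\log\varrho|$, and \eqref{W2} gives $\mathcal N(r)\lesssim|\log r|^{-1/2}$.
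\end{proof}

Reversing time gives solutions whose energy decreases.

\section{Lipschitz domains}\label{sec:lip}

The $W^{2,3}$ estimates for the resolvent are not available here. We mollify on a smaller domain and project. For $r>0$ put
\[
c(r)=r^{-1/3}\|\osc_ru\|_{L^3(I\times G)}+r^{2/3}\|u\|_{L^3(I\times G)},\qquad S(r)=r^{-1/3}\|u\|_{L^3(I\times G_{<r})} .
\]

\subsection{The regularized energy}

Patching the cone directions of the local graph charts gives a field $\Xi\in C_c^\infty(\R^n;\R^n)$, with $|\Xi|\le\frac12$, that points uniformly into $G$; see \cite{EG}. For small $r$, the map $\Phi=\mathrm{id}+r\Xi$ is a diffeomorphism, and $G^r=\Phi(G)$ satisfies
\[
\{x\in G:\varrho>r/2\}\subset G^r\subset\{x\in G:\varrho>2\sigma r\}
\]
for a fixed $\sigma\in(0,\frac14)$.

The Leray projection $\PP_r$ of $G^r$ is bounded on $L^3$ uniformly in $r$. Indeed, pulling back by $\Phi$ turns the weak Neumann problem on $G^r$ into one on $G$ with coefficients $\mathrm{Id}+O(r)$. That problem is solved in $L^3$ by Blackbox~\ref{fmm} and a Neumann series.

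A bar denotes convolution with an even mollifier of radius $\sigma r$. On $G^r$ write
\[
\bar u=V+\nabla h,\qquad V=\PP_r\bar u,\qquad\tau=\overline{u\otimes u}-\bar u\otimes\bar u .
\]
The function $h$ is harmonic. The usual estimates give $r|\nabla\bar u|\lesssim\osc_ru$ and $|\tau|+r|\nabla\tau|\lesssim(\osc_ru)^2$.

Define $\tilde u$ by $\tilde u\circ\Phi=(D\Phi)u/\det D\Phi$. This field is orthogonal to gradients on $G^r$, so $\nabla h=(1-\PP_r)(\bar u-\tilde u)$. Since $|\bar u-\tilde u|\circ\Phi\lesssim\osc_ru+r|u|$, we obtain
\begin{equation}\label{h}
\|\nabla h\|_{L^3(I\times G^r)}\lesssim r^{1/3}c(r).
\end{equation}
In particular $V\circ\Phi\to u$ in $L^3(I\times G)$. So $\mathcal E_r=\frac12\|V\|^2_{L^2(G^r)}$ tends to $\frac12\|u\|^2_{L^2(G)}$ in $L^1(I)$.

\begin{lem}[Flux estimate]\label{flux}
With $\rho$ ranging over the numbers $2^kr\le8\operatorname{diam}G$, $k\ge0$,
\[
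\|\mathcal E_r'\|_{L^1(I)}\lesssim c(r)^3+c(r)^2S(16r)+c(r)\sum_\rho(r/\rho)^{1/3}\min\{c(\rho),S(\rho)\}\,S(\rho).
\]
\end{lem}

\begin{proof}
Extend any $H\in\PP_rL^2$ by zero. Then $\bar H$ is smooth, divergence-free and compactly supported in $G$. Testing with it shows that $\partial_tV=-\PP_r\Div\overline{u\otimes u}$, which lies in $L^{3/2}_tL^2$.

Put $\Sigma(z)=z\otimes z-\frac12|z|^2\mathrm{Id}$ and $L=\Div\Sigma(\bar u)=\bar u\cdot\nabla\bar u-\frac12\nabla|\bar u|^2$. Then $L\cdot\bar u=0$ pointwise, and $V$ is orthogonal to gradients. Hence
\[
\mathcal E_r'=-\int_{G^r}\bar u\cdot\Div\tau+\int_{G^r}\nabla h\cdot\Div\tau+\int_{G^r}\nabla h\cdot L .
\]
All bounds below are in $L^1(I)$. The second term is $O(c(r)^3)$ by \eqref{h}. For the first, let $\chi$ vanish on $G_{<r}$ and equal $1$ outside $G_{<2r}$, with $|\nabla\chi|\lesssim1/r$. Then
\[
\int_{G^r}\bar u\cdot\Div\tau=\int_{G^r}(1-\chi)\bar u\cdot\Div\tau-\int_{G^r}\tau:\nabla(\chi\bar u),
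\]
which is $O\big(c(r)^3+c(r)^2S(16r)\big)$.

For the third term, take a Whitney partition of unity $\{\chi_B\}$ of $G$. It is subordinate to balls $B=B(x_B,\varrho(x_B)/8)$ whose doubles have bounded overlap, and $|\nabla\chi_B|\lesssim1/\varrho(x_B)$. The balls with $\varrho(x_B)\le8r$ lie in $G_{<9r}$. Since $|L|\lesssim|\bar u||\nabla\bar u|$, together they contribute $O(c(r)^2S(16r))$.

Each other ball has $2B\subset G^r$, and $\rho/4\le\varrho(x_B)<\rho/2$ for one of the scales $\rho$. Let $u_B$ be the mean of $u$ on $2B$. Integrating by parts and using that $\nabla h$ is harmonic,
\begin{align*}
\Big|\int\chi_B\nabla h\cdot L\Big|&=\Big|\int\big(\Sigma(\bar u)-\Sigma(u_B)\big):\nabla(\chi_B\nabla h)\Big|\\
&\lesssim\rho^{-1}\|u-u_B\|_{L^3(2B)}\|u\|_{L^3(2B)}\|\nabla h\|_{L^3(2B)} .
\end{align*}
Here $2B\subset G_{<\rho}$. The norm $\|u-u_B\|_{L^3(2B)}$ is controlled both by $\|\osc_\rho u\|_{L^3(2B)}$ and by $\|u\|_{L^3(2B)}$. Sum over the balls at scale $\rho$ and integrate in time. H\"older's inequality and \eqref{h} give the term indexed by $\rho$.
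\end{proof}

\subsection{Proof of conservation}

\begin{proof}[Proof of Theorem~\ref{lip}]
It is enough to show that the bound in Lemma~\ref{flux} tends to zero along a sequence. In case (b), $S$ is bounded and $\liminf c(r)=0$, so this is immediate.

In case (a), put $c_k=c(2^{-k})$. The $B^{1/3}_{3,3}$ seminorm is given by $\iint|u(x)-u(y)|^3|x-y|^{-n-1}\,dx\,dy$, so $\sum_{k\ge0}c_k^3<\infty$.

We next bound $S$. Let $A_\rho f(x)$ be the mean of $f$ on $B(x,\rho)\cap G$. Then
\[
|u-A_ru|\le\osc_ru,\qquad|A_\rho u-A_{2\rho}u|\lesssim A_\rho(\osc_{4\rho}u).
\]
For $\rho\ge r$ we have $|G_{<r}\cap B(y,\rho)|\lesssim r\rho^{n-1}$, and therefore $\|A_\rho f\|_{L^3(G_{<r})}\lesssim(r/\rho)^{1/3}\|f\|_{L^3(G)}$. Telescoping from $r=2^{-k}$ up to unit scale gives
\[
S(2^{-k})\lesssim1+\sum_{0\le j\le k}c_j\lesssim k^{2/3}.
\]
So for $r=2^{-k}$, Lemma~\ref{flux} gives
\[
\|\mathcal E_r'\|_{L^1(I)}\lesssim\tilde c_k^3+k^{2/3}\tilde c_k^2,\qquad\tilde c_k=2^{-k/3}+\sum_{0\le j\le k}2^{-(k-j)/3}c_j .
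\]
By Young's inequality $\sum\tilde c_k^3<\infty$. Hence $\liminf k\tilde c_k^3=0$, and the bound tends to zero along a sequence.
\end{proof}

\section{The Hodge resolvent}\label{sec:tools}

We return to the smooth manifold $M$ and prove the four lemmas of Section~\ref{sec:ons}.

\begin{proof}[Proof of Lemma~\ref{loc}]
Since $m$ is locally constant near $\partial M$, the form $H=m^kRf$ satisfies the absolute Neumann conditions. By the Weitzenb\"ock formula, $[\Delta,m^k]=2\nabla_{\nabla m^k}+\Delta(m^k)$. Therefore
\[
(1-r^2\Delta)H=m^kf+O\big(\gamma(|H|+r|\nabla H|)\big).
\]
Apply Blackbox~\ref{hodge}(ii), and absorb the error by choosing $\gamma$ small. This gives $\sum_{j\le2}r^j\|\nabla^jH\|_q\lesssim\|m^kf\|_q$. The claim follows because $r^j|\nabla^jm^{-k}|\lesssim m^{-k}$ for $j\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{comm}]
For smooth $f$, the function $Rf$ is smooth and $\partial_\nu Rf=0$. So $dRf\in\Omega^1_{\hom N}$ and $(1-r^2\Delta)dRf=df$, that is, $Rdf=dRf$. Since $RZ$ is tangent to $\partial M$,
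\[
\iip{\Div RZ}f=-\iip Z{Rdf}=-\iip Z{dRf}=\iip g{Rf}=\iip{Rg}f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{app}]
We construct $U\in\Omega^1_{\hom N}$ such that
\begin{equation}\label{U}
\|m(u-U)\|+r\|m\nabla U\|+r^2\|m\nabla^2U\|\lesssim\|m\osc_ru\|+r\|u\| .
\end{equation}
This suffices. Indeed, $v-U=R(u-U+r^2\Delta U)$ and $|\Delta U|\lesssim|\nabla^2U|+|U|$, so Lemma~\ref{loc} gives the result.

Let $\pi$ be the nearest-point projection onto $\partial M$. Take a partition of unity of $\partial M$ at scale $r/8$, compose it with $\pi$, and multiply it by $\psi_{r/8}$. Take a partition of unity of $M$ at scale $r/8$, and multiply it by $1-\psi_{r/8}$. Together these form a partition of unity $\{\chi_i\}$ with $\partial_\nu\chi_i=0$ and $|\nabla^k\chi_i|\lesssim r^{-k}$. It is subordinate to balls $B_i=B(x_i,r/2)$ of bounded overlap. For the first family $x_i\in\partial M$. Members of the second family vanish near $\partial M$.

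Let $u_i\in\R^{n'}$ be the mean of $u$ on $B_i$. Then
\[
\|u-u_i\|_{L^3(B_i)}\lesssim\|\osc_ru\|_{L^3(B_i)},\qquad|u_i||B_i|^{1/3}\le\|u\|_{L^3(B_i)} .
\]
Let $A_i(x)$ be the orthogonal projection of $u_i$ onto $T_xM$. Then $|u-A_i|\le|u-u_i|$ and $|\nabla^kA_i|\lesssim|u_i|$. For the second family put $U_i=A_i$.

For the first family, let $U_i$ be the pullback by $\pi$ of the tangential part of $A_i|_{\partial M}$, viewed as a $1$-form on $\partial M$. Then $\iota_\nu U_i=0$, $\iota_\nu dU_i=0$ and $|\nabla^kU_i|\lesssim|u_i|$. To compare $U_i$ with $A_i$, take a bump function $f\ge0$ supported in $B_i$, equal to $1$ on $B(x_i,r/4)$, with $|\nabla f|\lesssim1/r$. Since $u$ is orthogonal to $\nabla f$,
\[
\int_{\partial M}f\ip{A_i}\nu=\int_M\ip{A_i-u}{\nabla f}+f\Div A_i .
\]
The function $\ip{A_i}\nu$ varies by $O(r|u_i|)$ on $B_i\cap\partial M$. It follows that on $B_i$,
\[
|U_i-A_i|\lesssim|\ip{A_i}\nu(x_i)|+r|u_i|\lesssim\fint_{B_i}|u-u_i|+r|u_i| .
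\]
So for both families,
\[
\|u-U_i\|_{L^3(B_i)}\lesssim\|\osc_ru\|_{L^3(B_i)}+r\|u\|_{L^3(B_i)} .
\]

Put $U=\sum\chi_iU_i$. Since $\partial_\nu\chi_i=0$, we have $U\in\Omega^1_{\hom N}$. Since $\sum\nabla^k\chi_i=0$ for $k=1,2$,
\[
|u-U|+r|\nabla U|+r^2|\nabla^2U|\lesssim\sum_i\mathbf 1_{B_i}\big(|u-U_i|+r|u_i|\big).
\]
The weight $m$ is comparable to a constant on each $B_i$, and \eqref{U} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tr}]
Both sides are continuous in $A\in W^{1,3}$, so we may assume that $A$ is smooth. As $\iota_\nu\alpha=0$, we have $\iip{\delta\alpha}{\nabla_vA}=\iip\alpha{d\nabla_vA}$. Commuting covariant derivatives gives
\[
d\nabla_vA=\nabla_vdA+O\big(|\nabla v||\nabla A|+|v||A|\big),
\]
where the last term comes from curvature. Finally, $\iip\alpha{\nabla_vdA}=-\iip{\nabla_v\alpha}{dA}$, because $v$ is divergence-free and tangent to $\partial M$.
\end{proof}

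\end{document}
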